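\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Web}{\mathbf{Web}_{\cA}}
\newcommand{\Aff}{\mathbf{Web}^{\mathrm{aff}}_{\cA}}
\newcommand{\Cyc}{\mathbf{Web}^{\Lambda}_{\cA}}
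\newcommand{\spl}{\mathsf{spl}}
\newcommand{\mer}{\mathsf{mer}}
\newcommand{\cro}{\mathsf{cr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\modg}{\mathrm{mod}\text{-}\gl_n(A)}
\newcommand{\sm}{\setminus}

\title[Affine and cyclotomic Frobenius webs]{Affine and cyclotomic Frobenius webs:\\ A short proof of the basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a locally unital Frobenius superalgebra $A$ over a domain of characteristic zero. Davidson, Kujawa and Muth showed that the associated category of affine webs acts asymptotically faithfully on $\gl_n(A)$-modules and has a basis of decorated double coset diagrams. We give a short proof. The thick dots are obtained by descent from tensor powers, and their crossing relation comes from a single operator identity. One leading-term functional then sends distinct basis diagrams to sums over disjoint sets of monomials. We also deduce the cyclotomic basis theorem, under a condition on the parameters which we show to be necessary.
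\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns a category in which two constructions meet. One is the calculus of webs, which builds maps between tensor products of symmetric powers out of splits and merges. The other is Savage's affine wreath product algebra \cite{Sav}, a degenerate affine Hecke algebra with coefficients in a Frobenius superalgebra. Davidson, Kujawa and Muth \cite{DKM} combined the two and determined the morphism spaces of the resulting category. Our purpose is to give a short proof of their theorem. The ground ring $\kk$ is any domain of characteristic zero.

\subsection{Finite and affine webs}
The input is a Frobenius great pair $\cA$, consisting of a Frobenius superalgebra $A$ with distinguished idempotents $I$ and a suitable even subalgebra $\fa$. The finite web category $\Web$ of \cite{DKMZ} has strands with a color in $I$ and a thickness. It is generated by splits, merges, crossings and coupons, and it has a functor $G_n$ to $\gl_n(A)$-modules that sends strands to symmetric powers.

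The affine category $\Aff$ has one more generator, a dot, on strands of every thickness. Moving a dot through a crossing produces correction terms involving the Frobenius structure. The proposed basis vectors $\eta_\mu$ split the bottom strands into arcs, decorate each arc with dots and a basis element of $A$, and merge the arcs into the top strands.

\subsection{Main results}
We prove the following, which is \cite[Theorem 9.5.1, Theorem 11.3.1 and Corollary 11.3.2]{DKM}. Conventions on modules are in \S\ref{SS:modules}.

\begin{maintheorem}
Let $\cA$ be a Frobenius great pair over $\kk$.
\begin{enumerate}
\item For every $n\geq1$ there is a unique monoidal superfunctor
\[
H_n:\Aff\to\mathcal{E}nd(\modg)
\]
which is given by $-\otimes G_n(\cdot)$ on finite webs and sends the thin dots to the Casimir operator \eqref{E:C}.
\item $H_n$ is injective on $\Aff(X,X')$ whenever $n$ is at least the total thickness of $X$.
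\item The diagrams $\eta_\mu$, $\mu\in\cM(X,X')$, form a $\kk$-basis of $\Aff(X,X')$.
\end{enumerate}
\end{maintheorem}

By uniqueness, $H_n$ is the functor of \cite{DKM}. The proof given there has two long parts, and we replace both.

For (1), the thick dot is defined in \cite{DKM} by a sum over ordered set partitions. Its relations are derived by a diagrammatic double induction in an auxiliary category over the fraction field, and are then brought back to $\kk$. We observe instead that a product of thin Casimir operators descends to the symmetric power. Every relation can then be checked on tensor powers, where the only one that needs work becomes Lemma~\ref{L:key}.

For (2) and (3), \cite{DKM} first treats thin strands, using a generic Verma module. It reaches thick strands by a triangularity argument in an order built from the Bruhat order. We treat all thicknesses at once, by evaluating leading terms in the enveloping algebra at a diagonal matrix of indeterminates. A dot becomes multiplication by an indeterminate, and $\mu$ can be read off from any monomial in the image of one test vector under $\eta_\mu$.

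The proof uses no result of \cite{DKM} and no earlier basis theorem for webs or wreath product algebras. It relies on the relations of $\Web$, the functor $G_n$, and the PBW theorem.

Section~\ref{S:cyc} is not needed for the Main Theorem. It derives the basis theorem for cyclotomic quotients under a normality condition on the cyclotomic datum. This condition does not appear in \cite{DKM}, but Remark~\ref{R:normal} shows that the statement is false without it.

\subsection{Related works}
For $A=\kk$, affine webs and their bases are due to Song and W.~Wang \cite{SW}; type $Q$ is treated in \cite{SWQ}. Brundan and Ivanov \cite{BI} approach the case $A=\kk$ through induced modules for the degenerate affine Hecke algebra, with symmetric polynomials on thick strands. The view of a thick dot as a product of thin dots is present in these papers and in \cite{DKM}.

The thin Casimir action goes back to Arakawa and Suzuki \cite{AS} for $A=\kk$. Lemma~\ref{L:C} is known: see \cite{MS} for symmetric $A$ and \cite{DKM} in general. Lemma~\ref{L:comm} is a form of the identities behind Jucys--Murphy elements for wreath products; compare \cite{Sav,MSt}. Teleporters come from \cite{BSW}, and Lemma~\ref{L:tele} is a variant of \cite[Lemma 4.1.1]{DKM}. Our spanning argument follows the pattern of \cite{BEPO} and \cite[Proposition 6.5.1]{DKMZ}. The use of leading terms and of a test vector with distinct indices is inherited from the generic Verma module arguments of \cite{BCK,SW,DKM}. Bases for thin cyclotomic quotients appear in \cite{Sav,MSt}.

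\section{Frobenius superalgebras}

\subsection{Frobenius great pairs}
Let $\KK$ be the fraction field of $\kk$. We follow \cite{BE} for supercategories, write $\bar f$ for the parity of $f$, and state formulas on homogeneous elements.

A \emph{Frobenius great pair} $\cA$ consists of the following data.
\begin{itemize}
\item A superalgebra $A=\bigoplus_{i,j\in I}jAi$, where $I$ is a set of even orthogonal idempotents. Each $jAi$ has a finite homogeneous basis ${}_j\B_i$, and the union $\B$ of these bases contains $I$.
\item A subalgebra $\fa$ with $I\subseteq\fa\subseteq A_{\bar0}$, spanned by $\B\cap\fa$.
\item An even linear map $\tr:A\to\kk$ admitting a dual basis: there are $b^\vee\in iAj$ for $b\in{}_j\B_i$ with $\tr(b^\vee c)=\delta_{b,c}$ for $c \in \B$.
\item An automorphism $\psi$ of the superalgebra $A$, fixing $I$ pointwise and satisfying $\psi(\fa)=\fa$, such that
\begin{equation}\label{E:nak}
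\tr(fg)=(-1)^{\bar f\bar g}\tr(\psi^{-1}(g)f).
\end{equation}
\end{itemize}
One also requires that $b\in\fa$ or $b^\vee\in\fa$ for every even $b\in\B$. Put $A^{(1)}=A$ and $A^{(x)}=\fa$ for $x>1$.

\subsection{Casimir elements}
Sums over $b$ run through $\B$. We have $f=\sum_b\tr(b^\vee f)b=\sum_b\tr(fb)b^\vee$, and the following identities hold in each block $kAi\otimes jAl$:
\begin{align}
\textstyle\sum_b fb\otimes b^\vee&=\textstyle\sum_b b\otimes b^\vee f,\label{E:F1}\\
\textstyle\sum_b(-1)^{\bar b\bar f}bf\otimes b^\vee&=\textstyle\sum_b(-1)^{\bar b\bar f}b\otimes\psi^{-1}(f)b^\vee,\label{E:F2}\\
\textstyle\sum_b\psi^{-1}(b)\otimes b^\vee&=\textstyle\sum_b(-1)^{\bar b}b^\vee\otimes b.\label{E:F3}
\end{align}
To see this, apply $h\mapsto\tr(hg)$ to the second factor and use \eqref{E:nak}. In the three lines, both sides become $fg$, $(-1)^{\bar f\bar g}gf$ and $\psi^{-1}(g)$ respectively.

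\section{The finite web category}

\subsection{The category $\Web$}
The objects of $\Web$ are words in the symbols $i^{(x)}$, for $i\in I$ and $x\geq0$; strands of thickness $0$ are erased. The generating morphisms are
\begin{gather*}
\spl_{x,y}:i^{(x+y)}\to i^{(x)}i^{(y)},\qquad \mer_{x,y}:i^{(x)}i^{(y)}\to i^{(x+y)},\\
\cro:i^{(x)}j^{(y)}\to j^{(y)}i^{(x)},\qquad L_x(f):i^{(x)}\to j^{(x)}\quad(f\in jA^{(x)}i).
\end{gather*}
The coupon $L_x(f)$ has the parity of $f$, the other generators are even, and we abbreviate $L_1(f)$ to $f$. We use the following facts. They are defining relations of $\Web$ \cite[\S3.1]{DKMZ}, or consequences obtained in \cite[Lemma 4.2.3 and Corollary 4.2.7]{DKMZ}.
\begin{itemize}
\item[(W1)] The crossings satisfy the Coxeter relations, and all generators slide through them. Thus $\Web$ is symmetric monoidal.
\item[(W2)] Merges are associative and splits are coassociative. Moreover $\mer\circ\cro=\mer$ and $\cro\circ\spl=\spl$.
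\item[(W3)] $\spl_{z,w}\circ\mer_{x,y}=\sum(\mer_{a,c}\otimes\mer_{b,d})(1\otimes\cro\otimes1)(\spl_{a,b}\otimes\spl_{c,d})$, summed over $a+b=x$, $c+d=y$, $a+c=z$, $b+d=w$.
\item[(W4)] $\mer_{x,y}\circ\spl_{x,y}=\binom{x+y}{x}$, and $\mer_{1,1}(f\otimes f)\spl_{1,1}=0$ for odd $f$.
\item[(W5)] $L_x(i)=1$, $L_x(g)L_x(f)=L_x(gf)$, $L_x(cf)=c^xL_x(f)$ for $c\in\kk$, and
\[
L_x(f+g)=\textstyle\sum_t\mer\circ(L_t(f)\otimes L_{x-t}(g))\circ\spl.
\]
For $f\in\fa$, passing through a split or merge exchanges $L_{x+y}(f)$ and $L_x(f)\otimes L_y(f)$.
\end{itemize}
Let $Y$ split $i^{(x)}$ into $x$ thin strands and let $Z$ merge them. Then $ZY=x!$.

\subsection{The defining representation of $\Web$}\label{SS:G}
Let $\fg=\gl_n(A)$, with elementary matrices $E_{r,s}^f$. It acts on the right of the row space $V=A^{\oplus n}$ by $v_t^\alpha E_{r,s}^f=\delta_{t,r}v_s^{\alpha f}$. It acts on tensor products by $(m\otimes w)y=(-1)^{\bar y\bar w}my\otimes w+m\otimes wy$. Homomorphisms of either parity satisfy $\varphi(my)=\varphi(m)y$. Put ${}_iV=(iA)^{\oplus n}$. The algebra $S({}_iV)$ is polynomial on the even and exterior on the odd vectors $v_t^b$ with $b\in\B\cap iA$. In particular it is $\kk$-free.

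For a finite set $P$, let $V^{\otimes P}$ be the tensor product of copies of $V$ labeled by $P$. Different orderings of the factors are identified by signed flips. Let $f_r$ be left multiplication by $f$ in factor $r$, with the usual sign. Let $\sigma_{qr}$ be the signed exchange of factors $q$ and $r$, and put
\[
\tau_{qr}=\textstyle\sum_b b_q\,b^\vee_r .
\]
For $P=P_1\sqcup\dots\sqcup P_k$, let
\[
\pr_{P_1|\dots|P_k}:V^{\otimes P}\to S^{|P_1|}V\otimes\dots\otimes S^{|P_k|}V
\]
be the surjection that multiplies the factors in each block. We use the same notation on the summands where each block has a single color.

\begin{theorem}[{\cite[Theorem 5.5.1]{DKMZ}}]\label{T:G}
There is a monoidal superfunctor $G_n$ from $\Web$ to $\fg$-modules, with $G_n(i^{(x)})=S^x({}_iV)$, under which the generators act by
\begin{equation}\label{E:G}
\begin{aligned}
\mer\circ\pr_{P|P'}&=\pr_{P\cup P'},&\qquad \spl_{x,y}\circ\pr_P&=\textstyle\sum_{P'\subseteq P,\ |P'|=x}\pr_{P'|P\sm P'},\\
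\cro\circ\pr_{P|P'}&=\pr_{P'|P},& L_x(f)\circ\pr_P&=\pr_P\circ\textstyle\prod_{r\in P}f_r.
\end{aligned}
\end{equation}
\end{theorem}

\section{The affine Frobenius web category}

\subsection{Teleporter morphisms}
Fix a total order on $\B$. Let $\nu=\{b_1\geq\dots\geq b_x\}$ be a multiset in ${}_j\B_i$ with multiplicities $\nu(b)$, in which no odd element is repeated. The morphism $[\nu]:i^{(x)}\to j^{(x)}$ splits, applies these coupons from left to right, and merges. The copies of $b$ share one strand of thickness $\nu(b)$ if $b\in\fa$, and lie on separate thin strands otherwise. Define $[\nu^\vee]:j^{(x)}\to i^{(x)}$ in the same way from $b_x^\vee,\dots,b_1^\vee$. The \emph{teleporter} is
\[
T_x=\sum_\nu\frac{\nu^!_{\fa}\,\nu^{\vee!}_{\fa}}{\nu^!}\,[\nu]\otimes[\nu^\vee]\ :\ i^{(x)}j^{(x)}\to j^{(x)}i^{(x)}.
\]
Here $\nu^!$, $\nu^!_\fa$ and $\nu^{\vee!}_\fa$ are the products of the $\nu(b)!$ over all $b$, over $b\in\fa$, and over $b$ with $b^\vee\in\fa$. The coefficients are integers because $\cA$ is great.

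\begin{lemma}\label{L:tele}
Let $R,Q$ be disjoint sets of size $x$. For a bijection $\beta:R\to Q$ put $\tau_\beta=\prod_{r\in R}\tau_{r,\beta(r)}$. Then $G_n(T_x)\circ\pr_{R|Q}=\sum_\beta\pr_{R|Q}\circ\tau_\beta$.
\end{lemma}

\begin{proof}
Put $\langle f_1,\dots,f_x\rangle=Z(f_1\otimes\dots\otimes f_x)Y$. By (W4) and (W5),
\[
\nu^!_\fa\,\nu^{\vee!}_\fa\,[\nu]\otimes[\nu^\vee]=\langle b_1,\dots,b_x\rangle\otimes\langle b_x^\vee,\dots,b_1^\vee\rangle.
\]
Permuting the $b$'s gives the same sign in both factors on the right, so this product is symmetric. By (W4) it vanishes if an odd $b$ is repeated. Since $\nu$ has $x!/\nu^!$ orderings, $x!\,T_x$ is the sum of these products over all sequences $(b_1,\dots,b_x)$. Thus
\[
x!\,G_n(T_x)=G_n(Z\otimes Z)\circ\tau_{\beta_0}\circ G_n(Y\otimes Y),
\]
where $\beta_0$ reverses the order; no signs occur because the pairs $b_k,b_k^\vee$ are nested.

Now $G_n(Z)=\pr$, which absorbs place permutations, and $G_n(Y)\circ\pr$ is the sum of all place permutations. Conjugating $\tau_{\beta_0}$ by $\mathfrak S_x\times\mathfrak S_x$ gives each $\tau_\beta$ exactly $x!$ times. This proves $x!$ times the asserted identity, and its target is $\kk$-free.
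\end{proof}

\subsection{The category $\Aff$}
\begin{definition}[{\cite[Definition 5.1.1]{DKM}}]
The monoidal supercategory $\Aff$ is obtained from $\Web$ by adjoining even \emph{dots} $\omega_x:i^{(x)}\to i^{(x)}$ subject to
\begin{equation}\label{E:A1}
\begin{gathered}
\omega_xL_x(f)=L_x(\psi^{-1}(f))\,\omega_x,\\
\spl_{x,y}\circ\omega_{x+y}=(\omega_x\otimes\omega_y)\circ\spl_{x,y},\qquad
\omega_{x+y}\circ\mer_{x,y}=\mer_{x,y}\circ(\omega_x\otimes\omega_y),
\end{gathered}
\end{equation}
and, as morphisms $i^{(x)}j^{(y)}\to j^{(y)}i^{(x)}$,
\begin{multline}\label{E:A2}
\cro\circ(\omega_x\otimes1)=\sum_{t=0}^{\min(x,y)}(-1)^t(\mer_{t,y-t}\otimes\mer_{x-t,t})\circ(1\otimes1\otimes\omega_{x-t}\otimes1)\\
\circ T_t^{14}\circ(1\otimes\cro\otimes1)\circ(\spl_{t,x-t}\otimes\spl_{y-t,t}).
\end{multline}
Here $T_t^{14}$ is the teleporter on the first and fourth strands.
\end{definition}

\subsection{Affine degree}
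The \emph{degree} of a diagram is the sum of the thicknesses of its dots. The spans of the diagrams of degree at most $k$ filter $\Aff$. In \eqref{E:A2} the term $t=0$ is $(1\otimes\omega_x)\circ\cro$, and the other terms have lower degree. Conjugating by crossings gives a similar relation for a dot on the other strand. Hence dots slide through crossings in the associated graded category $\gr\Aff$, which is therefore symmetric monoidal.

\section{Spanning results}

\subsection{Decorated double coset diagrams}
Let $X=i_1^{(x_1)}\cdots i_a^{(x_a)}$ and $X'=j_1^{(y_1)}\cdots j_c^{(y_c)}$. An \emph{arc} from $r$ to $s$ has a thickness $m\geq1$ and a label $(t,f)$, where $t\geq0$ and $f\in j_sA^{(m)}i_r$ is homogeneous. Take a finite list of arcs such that those leaving $r$ have total thickness $x_r$ and those entering $s$ have total thickness $y_s$. Its \emph{arc diagram} $X\to X'$ has four layers:
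\begin{enumerate}
\item split each $i_r^{(x_r)}$ into the arcs leaving $r$;
\item apply $L_m(f)\omega_m^t$ to each arc;
\item rearrange the arcs by crossings;
\item merge the arcs entering $s$, for each $s$.
\end{enumerate}
Since $\gr\Aff$ is symmetric monoidal and (W2) holds, the list determines the class of the diagram in $\gr\Aff$ up to sign.

Let $\cM(X,X')$ be the set of families of nonnegative integers $\mu_{r,s}(t,b)$, indexed by $r$, $s$, $t\geq0$ and $b\in{}_{j_s}\B_{i_r}$, such that
\[
\sum_{s,t,b}\mu_{r,s}(t,b)=x_r,\qquad\sum_{r,t,b}\mu_{r,s}(t,b)=y_s,\qquad\mu_{r,s}(t,b)\leq1\text{ for odd }b.
\]
The diagram $\eta_\mu$ is the arc diagram with the following arcs from $r$ to $s$ labeled $(t,b)$: one arc of thickness $\mu_{r,s}(t,b)$ if $b\in\fa$, and $\mu_{r,s}(t,b)$ thin arcs otherwise. A particular order of the arcs is fixed in \cite[\S6.3]{DKM}; everything below holds for any choice.

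\subsection{A spanning set}
\begin{proposition}\label{P:span}
Every diagram $X\to X'$ of degree $k$ is a $\kk$-linear combination of diagrams $\eta_\mu$ of degree at most $k$.
\end{proposition}

\begin{proof}
By induction on $k$ we may work in $\gr\Aff$. Identities are arc diagrams, so arc diagrams span provided their span is stable under placing a generator on top. There are three cases.
\begin{itemize}
\item A crossing or merge only changes the targets of arcs.
\item A dot or coupon on strand $s$ passes down through the merges onto every arc entering $s$, by \eqref{E:A1} and (W5). (If several arcs enter $s$, the coupon lies in $\fa$.) It then slides through the crossings and is absorbed into the labels.
\item By repeated use of (W3), a split on strand $s$ becomes a sum over the ways to split the arcs entering $s$, each in two. These splits slide down to the bottom layer. Here an arc that is properly split is thick, so its coupon lies in $\fa$ and (W5) applies.
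\end{itemize}

Next expand the coupons in the basis $\B$ by (W5), and distribute the dots over the new arcs by \eqref{E:A1}. Now all coupons lie in $\B$, and those on thick arcs lie in $\fa$. Suppose that two arcs have the same ends and the same label $(t,b)$. By \eqref{E:A1}, (W4) and (W5), they fuse into one arc times a binomial coefficient if $b\in\fa$, and they give zero if $b$ is odd. When neither move applies, the diagram is some $\pm\eta_\mu$.
\end{proof}

\section{Casimir natural transformations and the defining representation}

\subsection{The thin Casimir}\label{SS:modules}
Let $U$ be the $\kk$-subalgebra of $U_\KK=U(\KK\otimes\fg)$ generated by $\fg$. It is $\kk$-free with the usual PBW basis, and a $\fg$-module means a right $U$-supermodule. (When $\frac12\notin\kk$ this includes the usual rule $(my)y=m(y^2)$ for odd matrices $y$. The proofs in \cite{DKM} also use an enveloping algebra with a PBW basis over $\kk$.) As in \cite{DKM}, define $C_M:M\otimes V\to M\otimes V$ by
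\begin{equation}\label{E:C}
C_M(m\otimes v_t^\alpha)=\sum_{b}\sum_{r=1}^n(-1)^{\bar\alpha\bar b}\,mE_{r,t}^{b\alpha}\otimes v_r^{b^\vee}.
\end{equation}
These sums are finite exactly when $M$ is \emph{smooth}: for all $m$, $r$, $t$ and $j\in I$, we have $mE_{r,t}^b=0$ for all but finitely many $b\in\B\cap Aj$. Every module is smooth if $I$ is finite, or more generally if each $Aj$ has finite rank. In the remaining cases $\modg$ must be read as the category of smooth modules for \eqref{E:C} to make sense. It contains the symmetric powers and is closed under tensor products. Endofunctors are composed from left to right, so that $M\mapsto(-\otimes M)$ is monoidal.

\begin{lemma}\label{L:C}
The map $C_M$ is an even $\fg$-homomorphism, natural in $M$, and
\[
C_M\circ(1\otimes f)=(1\otimes\psi^{-1}(f))\circ C_M,\qquad C_V=\tau_{12}\,\sigma_{12}.
\]
In particular $C_M$ preserves $M\otimes{}_iV$.
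\end{lemma}

\begin{proof}
Evenness and naturality are visible in \eqref{E:C}. For $y=E_{p,q}^f$ we have
\[
C_M(m\otimes v_t^\alpha)y=\sum_{b,r}(-1)^{(\bar\alpha+\bar f)\bar b}\,mE_{r,t}^{b\alpha}y\otimes v_r^{b^\vee}+\sum_b(-1)^{\bar\alpha\bar b}\,mE_{p,t}^{b\alpha}\otimes v_q^{b^\vee f}.
\]
In the first sum substitute
\[
E_{r,t}^{b\alpha}y=(-1)^{\bar f(\bar b+\bar\alpha)}yE_{r,t}^{b\alpha}+\delta_{t,p}E_{r,q}^{b\alpha f}-(-1)^{\bar f(\bar b+\bar\alpha)}\delta_{q,r}E_{p,t}^{fb\alpha}.
\]
The first two terms give $C_M((m\otimes v_t^\alpha)y)$. The third gives $-\sum_b(-1)^{\bar\alpha(\bar b+\bar f)}mE_{p,t}^{fb\alpha}\otimes v_q^{b^\vee}$, which cancels the second sum by \eqref{E:F1}.

The identity for $1\otimes f$, evaluated at $m\otimes v_t^\alpha$, is the image of \eqref{E:F2} under the linear map $g\otimes h\mapsto(-1)^{\bar f(\bar m+\bar\alpha)+\bar\alpha\bar g}\sum_rmE_{r,t}^{g\alpha}\otimes v_r^h$. Finally, \eqref{E:F1} gives
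\[
C_V(v_p^\gamma\otimes v_t^\alpha)=\sum_b(-1)^{\bar\alpha\bar b}v_t^{\gamma b\alpha}\otimes v_p^{b^\vee}=\sum_b(-1)^{\bar\alpha(\bar b+\bar\gamma)}v_t^{b\alpha}\otimes v_p^{b^\vee\gamma}=\tau_{12}\sigma_{12}(v_p^\gamma\otimes v_t^\alpha).\qedhere
\]
\end{proof}

\subsection{Products of Casimir operators}
We work on $M\otimes V^{\otimes P}$ and drop the braces on singletons. For $S\subseteq P$ and $r\in P\sm S$, let $C_r^S$ be the operator $C_{M\otimes V^{\otimes S}}$, with factor $r$ as its copy of $V$. Put $\Omega_{qr}=\tau_{qr}\sigma_{qr}$, which is $C_V$ on factors $q$ and $r$. The action on tensor products gives
\begin{equation}\label{E:cop}
C_r^{S\cup q}=C_r^S+\Omega_{qr}\qquad(q\notin S\cup r).
\end{equation}
All these operators are even, so two of them commute if they involve disjoint factors.

\begin{lemma}\label{L:comm}
For distinct $q,r,u\notin S$ we have
\[
C_u^{S\cup r}C_r^S=C_r^{S\cup u}C_u^S,\qquad\Omega_{ru}\Omega_{qr}=\Omega_{qr}\Omega_{qu}.
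\]
\end{lemma}

\begin{proof}
By naturality $C_r^{S\cup u}$ commutes with $C_u^S$. So by \eqref{E:cop} the first claim says that $\Omega_{ru}C_r^S=C_u^S\Omega_{ur}$. Lemma~\ref{L:C} and \eqref{E:F3} give $C_u^S\tau_{ur}=\tau_{ru}C_u^S$, so both sides equal $\tau_{ru}C_u^S\sigma_{ru}$.

By naturality $\Omega_{ru}$ commutes with every $f_r$, hence with $\tau_{qr}$. Therefore $\Omega_{qr}\Omega_{qu}=\tau_{qr}\Omega_{ru}\sigma_{qr}=\Omega_{ru}\Omega_{qr}$.
\end{proof}

For $R=\{r_1,\dots,r_x\}$ disjoint from $S$, put
\[
D(R|S)=C_{r_x}^{S\cup\{r_1,\dots,r_{x-1}\}}\cdots C_{r_2}^{S\cup r_1}C_{r_1}^S.
\]
By Lemma~\ref{L:comm} this does not depend on the order of $R$. Hence it commutes with the place permutations of $R$, and
\begin{equation}\label{E:mult}
D(R|S)=D(R\sm R'\,|\,S\cup R')\,D(R'|S)\qquad\text{for every }R'\subseteq R.
\end{equation}

\begin{lemma}\label{L:key}
For disjoint $R,Q\subseteq P$ we have
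\[
D(R|\varnothing)=\sum_{R_0\subseteq R}\ \sum_{\beta:R_0\hookrightarrow Q}(-1)^{|R_0|}\,D(R\sm R_0|Q)\prod_{r\in R_0}\Omega_{\beta(r),r}.
\]
\end{lemma}

\begin{proof}
We first show that, for $R$, $S$ and $\{q\}$ pairwise disjoint,
\begin{equation}\label{E:one}
D(R|S\cup q)=D(R|S)+\sum_{u\in R}D(R\sm u|S\cup q)\,\Omega_{qu}.
\end{equation}
Use induction on $|R|$, the empty case being trivial. Write $R=r\sqcup R'$ and $S'=S\cup q\cup r$. By \eqref{E:mult} and \eqref{E:cop},
\[
D(R|S\cup q)=D(R'|S')\,C_r^S+D(R'|S')\,\Omega_{qr}.
\]
Apply the induction hypothesis to remove $q$ from $S'$ in the first term, and to remove $r$ from $S'$ in the second. The result is
\[
D(R|S)+D(R'|S\cup q)\,\Omega_{qr}+\sum_{u\in R'}D(R'\sm u|S')\bigl(\Omega_{qu}C_r^S+\Omega_{ru}\Omega_{qr}\bigr).
\]
By Lemma~\ref{L:comm} the bracket equals $(C_r^S+\Omega_{qr})\Omega_{qu}=C_r^{S\cup q}\Omega_{qu}$. Since $D(R'\sm u|S')C_r^{S\cup q}=D(R\sm u|S\cup q)$, this proves \eqref{E:one}.

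The lemma follows by induction on $|Q|$. To add an element $q$ to $Q$, use \eqref{E:one} to write
\[
D(R\sm R_0|Q)=D(R\sm R_0|Q\cup q)-\sum_{u\in R\sm R_0}D(R\sm(R_0\cup u)|Q\cup q)\,\Omega_{qu}.
\]
The first term accounts for the injections that miss $q$, and the sum for those with $u\mapsto q$.
\end{proof}

\subsection{The thick Casimir}
We now write $\pr$ also for $1_M\otimes\pr$.

\begin{lemma}\label{L:descent}
Let $|R|=x$. There is a unique even natural endomorphism $C^{(x)}$ of $-\otimes S^x({}_iV)$ with $C_M^{(x)}\circ\pr_R=\pr_R\circ D(R|\varnothing)$.
\end{lemma}

\begin{proof}
Write $D=D(R|\varnothing)$. The kernel of $\pr_R$ is spanned by vectors $m\otimes(w-\sigma_{qr}w)$ and by vectors $m\otimes w$ in which the pure tensor $w$ has two equal odd factors. The map $\pr_RD$ kills the first kind, because $D$ commutes with $\sigma_{qr}$. For the second kind $\sigma_{qr}w=-w$ for some $q,r$, so $2\pr_RD(m\otimes w)=0$.

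It remains to remove the $2$. Computing $D(m\otimes w)$ involves only finitely many colors. We may therefore replace $A$ by $eAe$, for a large finite sum $e$ of elements of $I$, and assume that $I$ is finite. Then $U$ is smooth and $U\otimes S^x({}_iV)$ is $\kk$-free, so $\pr_RD(1\otimes w)=0$. Naturality of $D$ for the map $U\to M$, $1\mapsto m$, gives $\pr_RD(m\otimes w)=0$.

Thus $D$ descends. The induced map is a natural $\fg$-homomorphism because $D$ is one and $\pr_R$ is onto.
\end{proof}

\subsection{The defining representation of $\Aff$}
\begin{theorem}\label{T:H}
Part \textup{(1)} of the Main Theorem holds, with $H_n(\omega_x)=C^{(x)}$.
\end{theorem}

\begin{proof}
The relation $\omega_xZ=Z\omega_1^{\otimes x}$ and the surjectivity of $\pr$ force $H_n(\omega_x)=C^{(x)}$, which gives uniqueness. The relations of $\Web$ hold by Theorem~\ref{T:G}. We check the others after precomposing with a surjection $\pr$. The finite generators then act by \eqref{E:G}. By naturality, a dot on the $k$th strand acts by
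\begin{equation}\label{E:dot}
\omega\circ\pr_{P_1|\dots|P_l}=\pr_{P_1|\dots|P_l}\circ D(P_k\,|\,P_1\cup\dots\cup P_{k-1}).
\end{equation}

By Lemma~\ref{L:C}, $C_r^Sf_r=\psi^{-1}(f)_rC_r^S$, and $C_r^S$ commutes with $f_q$ for $q\neq r$. This gives the coupon relation in \eqref{E:A1}. The split and merge relations are \eqref{E:mult}.

Precompose \eqref{E:A2} with $\pr_{R|Q}$, where $|R|=x$ and $|Q|=y$. The left side becomes $\pr_{Q|R}D(R|\varnothing)$. In the $t$th term on the right, Lemma~\ref{L:tele} shows that the splits, the crossing and the teleporter give
\[
\sum_{R_0,Q_0,\beta}\pr_{R_0|Q\sm Q_0|R\sm R_0|Q_0}\circ\tau_\beta=\sum_{R_0,Q_0,\beta}\pr_{Q_0|Q\sm Q_0|R\sm R_0|R_0}\circ\prod_{r\in R_0}\Omega_{\beta(r),r}.
\]
Here $R_0\subseteq R$ and $Q_0\subseteq Q$ have size $t$, and $\beta:R_0\to Q_0$ is a bijection. The equality holds because $\sigma_{rq}\tau_{rq}=\Omega_{qr}$. The dot and the merges now turn the projection on the right into $\pr_{Q|R}D(R\sm R_0|Q)$. So \eqref{E:A2} is $\pr_{Q|R}$ applied to Lemma~\ref{L:key}.
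\end{proof}

\section{Asymptotic faithfulness and a basis theorem}

\subsection{Leading terms}\label{SS:lead}
Fix a finite set $I_0\subseteq I$ containing the colors of $X$, and let $e$ be the sum of its elements. Let $\fp\subseteq\fg$ be the Lie subalgebra of matrices with entries in $\bigoplus_{k\notin I_0}kA$. Put $M=U_\KK/\fp U_\KK$, with generator $m_0$. When $I$ is finite one can take $I_0=I$, and then $M$ is just $U_\KK$.

The module $M$ is smooth. Indeed, if a vector $m$ is killed by all matrices over $kA$, and $y$ is a matrix over $Aj$ with $j\neq k$, then $my$ is again killed by all matrices over $kA$. Starting from $m_0$, each vector has this property for all but finitely many $k$.

Define an even linear map
\[
\chi:\fg\to\KK[z]=\KK[z_1,\dots,z_n],\qquad\chi(E_{r,s}^f)=\delta_{r,s}\tr(ef)\,z_r .
\]
It kills $\fp$. By the PBW theorem, the degree filtration $M_0\subseteq M_1\subseteq\cdots$ has associated graded module $S(\KK\otimes\fg/\fp)$, and $\chi$ extends to an algebra homomorphism on this symmetric algebra. We obtain linear maps $\chi_h:M_h\to\KK[z]$ that kill $M_{h-1}$ and all odd vectors, and satisfy
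\[
\chi_0(m_0)=1,\qquad\chi_{h+1}(my)=\chi_h(m)\chi(y)\quad(m\in M_h,\ y\in\fg).
\]

For a diagram $\phi:X\to X'$, define a $\KK[z]$-linear map $\bar\phi:\KK[z]\otimes G_n(X)\to\KK[z]\otimes G_n(X')$ as follows. The finite generators act through $G_n$, and $\omega_x$ acts by the $x$th symmetric power of
\[
\xi:v_t^\alpha\mapsto z_t\,v_t^{\psi^{-1}(\alpha)e}.
\]

\begin{lemma}\label{L:symbol}
If $\phi$ has degree $k$, then $H_n(\phi)_M$ maps $M_h\otimes G_n(X)$ into $M_{h+k}\otimes G_n(X')$, and there
\[
(\chi_{h+k}\otimes1)\circ H_n(\phi)_M=\bar\phi\circ(\chi_h\otimes1).
\]
\end{lemma}

\begin{proof}
The statement is stable under composition, so let $\phi$ be a generator tensored with identities. Signs depending on the parity of a vector of $M$ can be ignored, as $\chi_h$ kills odd vectors. The finite generators do not touch $M$, so the claim is clear for them.

By \eqref{E:dot}, a dot is induced by a product of operators $C_r^S$. By \eqref{E:cop}, $C_r^S$ differs from $C_r^\varnothing$ by operators that do not touch $M$, and these do not raise the filtration. It therefore suffices to compute, for $m\in M_h$,
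\[
(\chi_{h+1}\otimes1)C_M(m\otimes v_t^\alpha)=\chi_h(m)z_t\sum_b(-1)^{\bar\alpha\bar b}\tr(eb\alpha)\,v_t^{b^\vee}.
\]
By \eqref{E:nak}, $(-1)^{\bar\alpha\bar b}\tr(eb\alpha)=\tr(\psi^{-1}(\alpha)eb)$. So the right side is $\chi_h(m)\,\xi(v_t^\alpha)$.
\end{proof}

\subsection{A basis for $\Aff$}
\begin{theorem}\label{T:ind}
If $n\geq d=x_1+\dots+x_a$, then the natural transformations $H_n(\eta_\mu)$, $\mu\in\cM(X,X')$, are linearly independent over $\kk$.
\end{theorem}

\begin{proof}
Divide $\{1,\dots,d\}$ into consecutive intervals $P_1,\dots,P_a$ with $|P_r|=x_r$, and put
\[
v=\bigotimes_{r=1}^a\ \prod_{q\in P_r}v_q^{i_r}\ \in G_n(X).
\]
A \emph{labeling} $\lambda$ assigns to each $q\in P_r$ a triple $(s_q,t_q,b_q)$ with $t_q\geq0$ and $b_q\in{}_{j_{s_q}}\B_{i_r}$. It has \emph{type} $\mu$ if, for all $r,s,t,b$, exactly $\mu_{r,s}(t,b)$ elements of $P_r$ receive $(s,t,b)$. Every $\mu$ is the type of some labeling. For such a labeling put
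\[
w_\lambda=z_1^{t_1}\cdots z_d^{t_d}\otimes\bigotimes_{s=1}^c\ \prod_{q:\,s_q=s}v_q^{b_q}\ \in\KK[z]\otimes G_n(X').
\]
Each subscript $q$ occurs on exactly one factor $v_q^{b_q}$. So $w_\lambda$ is a vector of the monomial basis up to sign, and it determines $\lambda$.

Apply $\bar\eta_\mu$ to $v$. The splits distribute the subscripts among the arcs in all possible ways. An arc labeled $(t,b)$ sends $v_q^{i_r}$ to $z_q^tv_q^b$, and the merges multiply the results. Two distributions give the same labeling exactly when they differ by permuting thin arcs with the same ends and the same label. Such arcs have even coupons, so the two terms have the same sign. Hence
\begin{equation}\label{E:main}
\bar\eta_\mu(v)=N_\mu\sum_{\lambda\text{ of type }\mu}\pm w_\lambda,\qquad N_\mu=\prod_{r,s,t}\ \prod_{b\notin\fa}\mu_{r,s}(t,b)!\neq0.
\end{equation}
These vectors are nonzero and have disjoint supports, so they are linearly independent.

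Let $\rho=\sum c_\mu\eta_\mu$ with some $c_\mu\neq0$, and let $k$ be the largest degree that occurs. By Lemma~\ref{L:symbol},
\begin{equation}\label{E:top}
(\chi_k\otimes1)H_n(\rho)_M(m_0\otimes v)=\sum_{\deg\eta_\mu=k}c_\mu\,\bar\eta_\mu(v)\neq0.
\end{equation}
Thus $H_n(\rho)\neq0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem~\ref{T:H}. The $\eta_\mu$ span by Proposition~\ref{P:span}, and for $n\geq d$ their images are independent by Theorem~\ref{T:ind}. This gives (2) and (3).
\end{proof}

\section{The cyclotomic quotient category}\label{S:cyc}

\subsection{The thin cyclotomic quotient}
A \emph{cyclotomic datum} $\Lambda$ of level $\ell$ consists of positive integers $\ell_1,\dots,\ell_p$ with sum $\ell$ and even elements $c_{i,k}\in iAi$, such that $c_{j,k}f=\psi^{-\ell_k}(f)c_{i,k}$ for $f\in jAi$. Put
\[
\mathsf f_i=(\omega_1^{\ell_p}-c_{i,p})\cdots(\omega_1^{\ell_1}-c_{i,1})\in\End(i^{(1)}).
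\]
Then $\mathsf f_j\circ f=\psi^{-\ell}(f)\circ\mathsf f_i$. Call $\Lambda$ \emph{normal} if $\mathsf f_i\,\omega_1\in\End(i^{(1)})\,\mathsf f_i$ for all $i$. This holds when $\psi$ fixes the $c_{i,k}$, since $\omega_1$ then commutes with $\mathsf f_i$. Call $\eta_\mu$ \emph{reduced} if $\mu_{r,s}(t,b)=0$ for $t\geq\ell$.

Let $\cH$ be the sum of all morphism spaces between words of $d$ thin strands, with degree filtration $\cH_k$. Let $y_q$ be the dot on strand $q$, and let $F_1$ be $\mathsf f$ on the first strand. These are sums over all colorings; if $I$ is infinite, statements about them are read after composing with the identity of an object. Let $\cJ$ be the ideal of $\cH$ generated by $F_1$. By the Main Theorem, $\gr\cH$ is a free right $\kk[y_1,\dots,y_d]$-module on the undotted basis diagrams.

\begin{lemma}\label{L:thin}
If $\Lambda$ is normal, then the leading term of every nonzero element of $\cJ$ lies in $\sum_q(\gr\cH)\,y_q^\ell$. The reduced diagrams span a complement to $\cJ$ in $\cH$.
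\end{lemma}

\begin{proof}
Put $F_q=\pi F_1\pi^{-1}$ for any permutation $\pi$ with $\pi(1)=q$. Then $F_q\in y_q^\ell+\cH_{\ell-1}$. Put $\cJ_k=\sum_q\cH_kF_q$ and $\cJ_{-1}=0$. Moving permutations and coupons past $F_q$ shows that $F_q\cH_0\subseteq\cJ_0$.

We have $[F_1,y_r]=0$ for $r>1$. By normality $[F_1,y_1]\in\cH F_1$, and comparing degrees gives $[F_1,y_1]\in\cJ_0$. Conjugation by $\pi$ permutes the $y_r$ modulo $\cH_0$, so $[F_q,y_r]\in\cJ_0$ for all $q,r$. By induction $F_q\cH_k\subseteq\cJ_k$, whence $\cJ=\bigcup_k\cJ_k$. It also follows that $[F_q,y_r^\ell]\in\cJ_{\ell-1}$, and therefore $[F_q,F_r]\in\cJ_{\ell-1}$.

Take $0\neq h=\sum_qh_qF_q$ with all $h_q\in\cH_k$ and $k$ minimal. If $\sum_qh_qy_q^\ell\notin\cH_{k+\ell-1}$, its class is the leading term of $h$ and we are done. Otherwise the classes of the $h_q$ form a relation among $y_1^\ell,\dots,y_d^\ell$ in the free module $\gr\cH$. Every such relation is a combination of the trivial relations $y_r^\ell y_q^\ell=y_q^\ell y_r^\ell$. So there are $g_{qr}\in\cH_{k-\ell}$ with
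\[
h\in\sum_{q<r}g_{qr}[F_r,F_q]+\cJ_{k-1}\subseteq\cJ_{k-1},
\]
contradicting the minimality of $k$.

Consequently no nonzero combination of reduced diagrams lies in $\cJ$. They span modulo $\cJ$ because $y_q^\ell\in\cJ+\cH_{\ell-1}$.
\end{proof}

\subsection{The thick cyclotomic quotient}
Let $\Lambda$ be normal. On $d$ thin strands of color $i$, let $R_{i,d}$ be the combination of reduced diagrams that is congruent to $y_1^\ell\cdots y_d^\ell$ modulo $\cJ$. Following \cite[\S12.2]{DKM}, call $\Lambda$ \emph{regular} if for all $i$ and $d$ there is $\Theta_{i,d}\in\End(i^{(d)})$ with $ZR_{i,d}Y=d!\,\Theta_{i,d}$. In that case $\Cyc$ is the quotient of $\Aff$ by the right tensor ideal $\mathcal I$ generated by all $\omega_d^\ell-\Theta_{i,d}$. The Main Theorem shows that $\Theta_{i,d}$ has degree less than $d\ell$. Also
\begin{equation}\label{E:ZJY}
d!\,(\omega_d^\ell-\Theta_{i,d})=Z(y_1^\ell\cdots y_d^\ell-R_{i,d})Y\in Z\cJ Y.
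\end{equation}

\begin{theorem}\label{T:cyc}
If $\Lambda$ is normal and regular, then the reduced $\eta_\mu$ form a $\kk$-basis of $\Cyc(X,X')$.
\end{theorem}

\begin{proof}
Suppose that an arc of thickness $m$ carries at least $\ell$ dots. Modulo lower degree we may pull it to the far left. Replacing $\omega_m^\ell$ there by $\Theta_{i,m}$ lowers the degree. With Proposition~\ref{P:span}, this proves spanning by induction.

Suppose that a nonzero combination $\rho$ of reduced diagrams lies in $\mathcal I$, and let $k$ be its top degree. Extend $Y$ and $Z$ to words, strand by strand, so that $ZY$ is always a positive integer. The ideal $\mathcal I$ is spanned by morphisms $\phi\circ((\omega_m^\ell-\Theta_{i,m})\otimes1)\circ\phi'$. Apply \eqref{E:ZJY} to the first tensor factor and insert $ZY$ in the second. This shows that $h=N\,Y\rho Z$ lies in $\cJ\cap\cH_k$ for some integer $N>0$.

Take $n\geq d$, where $d$ is the total thickness of $X$. Let $\tilde v$ be the tensor product of the $d$ factors of the test vector $v$, so that $G_n(Z)\tilde v=v$, and consider
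\[
w=(\chi_k\otimes1)H_n(h)_M(m_0\otimes\tilde v).
\]
By Lemmas~\ref{L:thin} and~\ref{L:symbol}, every monomial in $z$ that occurs in $w$ is divisible by some $z_q^\ell$. But $w$ is also the image of the nonzero vector \eqref{E:top} under the injective $\KK[z]$-linear map $N\,G_n(Y)$. So $w\neq0$, and by \eqref{E:main} all its exponents are less than $\ell$. This is a contradiction.
\end{proof}

\begin{remark}\label{R:normal}
Normality is necessary already on one thin strand. Division by the monic element $\mathsf f_i$ gives $\mathsf f_i\omega_1=h\,\mathsf f_i+\rho$ with $\rho$ of degree less than $\ell$. The remainder $\rho$ vanishes in the quotient, so it must be zero if the reduced diagrams are independent there.

Normality is also not automatic. Let $A=\fa=\mathbb Q\langle u,v\rangle/(u^2,v^2,uv+vu)$ be purely even, and let $\tr$ be the coefficient of $uv$. Then $\psi(u)=-u$ and $\psi(v)=-v$. We have $uf=\psi^{-3}(f)u$ for all $f \in A$, so $\mathsf f=\omega_1^3-u$ comes from a cyclotomic datum. However $\omega_1\mathsf f-\mathsf f\omega_1=2u\,\omega_1$, so the reduced diagram $u\,\omega_1$ is zero in the quotient. Thus normality has to be added to the hypotheses of \cite[Lemma 12.1.1 and Proposition 12.2.5]{DKM}.
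\end{remark}

\end{document}
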